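\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\GG}{\widehat{G}}
\newcommand{\QQ}{\widehat{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cnt}{\sharp}
\newcommand{\own}{\operatorname{own}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lab}[1]{\langle #1\rangle}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title{Negative Contractible Walks in Directed Surface Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a directed graph with arbitrary real edge weights is embedded, with total complexity $n$, on a surface of genus $g$. We show how to decide in $O(g^5n^6)$ time whether some contractible closed walk has negative weight, or equivalently, whether the universal cover of the graph contains a negative cycle. The algorithm is deterministic and strongly polynomial, even though every such walk may have exponentially many edges. To our knowledge, the problem was not known to be decidable on any closed orientable surface of genus at least $2$. The key is a decomposition theorem, proved by ordering the fundamental group: the edges of any contractible closed walk can be rearranged into closed walks, each of which stays contractible when some face is deleted from the surface.

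We also show that the infimum of the mean weights of contractible closed walks is the value of a linear program of polynomial size. Finally, for surfaces of negative Euler characteristic, we give a strongly polynomial algorithm that either detects a negative contractible closed walk or solves the shortest homotopic walk problem, again for arbitrary real weights.
\end{abstract}

\section{Introduction}

Many optimization problems for curves on surfaces are shortest-path problems in an infinite planar graph, the universal cover $\GG$ of the input graph $G$. For undirected graphs with non-negative weights, these problems are well understood. For example, homotopy can be tested in linear time \cite{LR,EWh}, and shortest homotopic paths can be found in polynomial time \cite{CE}. For directed graphs, still with non-negative weights, there are polynomial-time algorithms for shortest non-contractible and non-separating cycles \cite{CCL,Fox}. The work closest to ours is that of Erickson and Wang \cite{EW}, who compute a shortest contractible closed walk in $O(g^6n^9)$ time. They prove that some optimal walk uses each edge at most once, and then build a context-free grammar that captures all contractible walks up to that length.

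Once weights may be negative, a more basic question comes first. \emph{Does $\GG$ contain a negative cycle? Equivalently, does $G$ contain a contractible closed walk of negative weight?}\footnote{We believe that this question originates with Tillmann Miltzow and Jeff Erickson, but we do not have a printed reference.}
The Bellman--Ford algorithm answers the question on the sphere. On the torus, the question reduces to finding zero-sum cycles in periodic graphs, which can be done by linear programming \cite{KS,CM}, and H\"ofting and Wanke \cite{HW} solve the corresponding shortest-path problem. On surfaces with boundary, the contractible walks form a context-free language \cite{MS,EW}, so techniques for grammar-constrained paths apply \cite{BJM,BT}.

None of these methods handles closed surfaces of genus at least $2$. Homology is too coarse: a single separating, non-contractible loop of weight $-1$ is null-homologous, but it supports no contractible closed walk. The contractible walks need not form a context-free language \cite{MS}. Nor can we restrict attention to short walks, because the only negative ones may be exponentially long, even if one edge has weight $-1$ and all others have weight $0$. We know of no earlier algorithm for this case, with any running time.

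\medskip
In this paper we solve the problem in strongly polynomial time on every surface, along with several related problems; see Table~\ref{T:results}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
\textbf{Problem} & \textbf{Genus} & \textbf{Time} & \textbf{Theorem}\\
\hline
Negative contractible closed walk & $g\ge1$ & $O(g^5n^6)$ & \ref{Th:detect}\\
 & $g\ge2$ & $g^{O(1)}n^5$ & \ref{Th:homotopic}\\
Minimum-weight contractible closed walk & $g\ge1$ & $O(g^5n^6)$ & \ref{Th:detect}\\
Infimum mean weight of such walks & $g\ge1$ & LP of size $O(g^3n^4)$ & \ref{Th:mean}\\
\hline
Minimum-weight homotopic walk & $g\ge2$ & $g^{O(1)}(n^5+\ell^2n^3)$ & \ref{Th:homotopic}
\end{tabular}
\caption{Bounds for arbitrary real weights; $\ell$ is the number of edges in the input walk.}
\label{T:results}
\end{table}

In Section~\ref{S:rearrange}, we prove that every contractible closed walk has the same multiset of edges as a family of closed walks, each contractible in the complement of some face. We take a disk bounded by a directed cycle in $\GG$, stack all its translates according to an invariant order on the fundamental group, and remove the top layer of the stack. This removes exactly one copy of the surface, which has no boundary, so the boundary edges are merely rearranged. Selecting extremal elements in an invariant order is a familiar device in group theory; see Mineyev \cite{Min}, Helfer and Wise \cite{HeW}, and especially the stackings of Louder and Wilton \cite{LW}.

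In Section~\ref{S:negative}, we turn this decomposition into an algorithm. We puncture each face in turn and evaluate the resulting free-group grammar over the reals. The same grammars give a linear program for the minimum mean weight. Up to sign, this quantity is a discrete version of the Ma\~n\'e critical value of the universal cover, which is known to differ from its homological counterpart in higher genus \cite{PP}; see Siconolfi and Sorrentino \cite{SS} for the homological theory on graphs.

In Section~\ref{S:homotopic}, we compute distances in $\GG$. A version of the stacking argument for paths shows that it suffices to consider walks that pass within constant distance of every point of a combinatorial geodesic. As a result, a grammar of short homotopy classes, like those of Muller and Schupp \cite{MS} and Erickson and Wang \cite{EW}, captures optimal walks of \emph{every} length. The exponent of $g$ in this last algorithm is a large constant, which we have not tried to optimize. All our proofs use the embedding, and we make no claims about graphs drawn with crossings.

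\section{Background}
\label{S:back}

\subsubsection*{Surface Graphs}

Our input is a cellular map $M$ on a compact connected surface $S$, with $n$ vertices, edges, and faces in total, together with a spanning subgraph $G$ whose edges have directions and real weights $w(e)$. The other edges of $M$ serve only to describe the surface, so the embedding of $G$ itself is arbitrary. Each edge of $G$ can be traversed in only one direction; we model a two-way edge by two opposite edges drawn side by side. Edges and faces are open cells. The faces on the two sides of a directed edge are its \term{left} and \term{right shores}.

Walks in $G$ respect edge directions, and the weight of a walk counts its edges with multiplicity. A \term{closed walk} always has at least one edge. A \term{cycle} is a closed walk without repeated vertices. A closed walk is \term{contractible} in a space if it is homotopic to a point in that space. Homotopies of other walks keep their endpoints fixed.

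Our time bounds charge one unit for each addition or comparison of weights. An algorithm is \term{strongly polynomial} if it takes polynomial time in this model and, for rational weights, computes only numbers of polynomial bit length. We represent long walks by \term{straight-line programs}, which are lists of definitions, each naming either one edge or the concatenation of two earlier walks.

\subsubsection*{Covers and Orders}

Let $\GG$ be the preimage of $G$ in the universal cover of $S$, with the inherited directions and weights. A closed walk is contractible exactly when its lifts to $\GG$ are closed, and two walks are homotopic exactly when they have lifts with the same endpoints. In particular, our problems do not change if we replace $S$ with a finite connected cover.

If $S$ has boundary and is not a disk, we attach a one-holed torus to each boundary component. The inclusion of $S$ into the new surface is injective on fundamental groups, so it preserves both contractibility and non-contractibility. If the surface is non-orientable, we pass to its orientation double cover. These steps increase $n$ by a constant factor, and the resulting genus is at most linear in the first Betti number of $S$. On the disk and the sphere, the topological constraints are vacuous, and classical algorithms apply. \emph{From now on, $S$ is closed and oriented, with genus $g\ge1$.} Only the torus and the Klein bottle lead to $g=1$.

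The universal cover of $S$ is then a plane, on which $\Gamma=\pi_1(S)$ acts freely, on the left, preserving orientation. A \term{left order} is a total order $\prec$ on $\Gamma$ such that $h\prec h'$ implies $kh\prec kh'$ for all $k\in\Gamma$. We rely on the following classical fact; see Rolfsen and Wiest \cite{RW}. Our algorithms never compute such an order.

\begin{lemma}
\label{L:order}
The fundamental group of every closed orientable surface has a left order.
\end{lemma}

\subsubsection*{Chains}

Let $X$ be the lift to the plane of $M$, or of any cellular map that refines $M$. Edges of $X$ that lie in $\GG$ inherit their directions; we direct the other edges in any $\Gamma$-invariant way. A \term{chain} is a finite integer combination of edges of $X$, and we identify each walk with the sum of its edges. For any chain $c$, let $\cnt c$ denote its projection to $S$. Thus, for a walk $\omega$ in $\GG$, the vector $\cnt\omega$ records how often each edge of $G$ is used, and it determines both the weight of $\omega$ and its number of edges. We use the same notation for walks in $G$.

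A \term{circulation} is a non-negative chain supported in $\GG$ with equal inflow and outflow at every vertex. Every circulation is a sum of cycles. For any finite union $Y$ of cells, the chain $\partial Y$ has coefficient $+1$ on each edge that has only its left shore in $Y$, coefficient $-1$ on each edge that has only its right shore in $Y$, and coefficient $0$ elsewhere. This chain is balanced at every vertex, and it determines the set of faces in $Y$.

\section{Rearranging Contractible Walks}
\label{S:rearrange}

We set up the stacking argument generally enough to handle both cycles and paths.

A \term{pocket} is an open disk $A$ bounded by a simple closed curve $\gamma=\pi\cdot\lambda$ made of edges of $X$, where $\pi$ runs forward along $\GG$, and $\lambda$ is an arbitrary closed arc called the \term{lid}. We allow the lid to be empty, in which case $\gamma=\pi$ is a cycle in $\GG$. By reversing the orientation of $S$ if necessary, we always assume that $A$ lies to the left of $\pi$. Given a left order $\prec$, we define
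\[
	U=\bigcup_{h\prec1}hA,\qquad K=A\cap U,\qquad V=A\setminus U.
\]
All three sets are unions of cells of $X$, and the sets $U$ and $K$ are open. We say that $\prec$ \term{seals} $A$ if every face of $X$ lies in some translate of $A$, and $\lambda\subset U$.

Suppose $\prec$ seals $A$. Each cell $c$ lies in only finitely many translates of $A$. If it lies in at least one, its \term{owner} $\own(c)$ is the smallest $h$ such that $c\subset hA$. Left invariance implies that
\begin{equation}
\label{E:equivariant}
	\own(kc)=k\own(c)\qquad\text{for all }k\in\Gamma.
\end{equation}
The set $V$ is the union of the cells with owner $1$. By \eqref{E:equivariant}, it contains exactly one cell from each orbit of covered cells. If we picture the translates of $A$ as sheets of paper, with smaller group elements on top, then $V$ is the visible part of $A$.

\begin{lemma}
\label{L:owner}
Suppose $\prec$ seals $A$. Let $f$ be a shore of an edge $e$, and let $h=\own(f)$. Either $e\subset hA$, or $e$ is an edge of $h\pi$ and $f$ is its left shore and not its right shore.
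\end{lemma}

\begin{proof}
By \eqref{E:equivariant}, we can assume that $h=1$. If $e\not\subset A$, then $e$ is an edge of $\gamma$. If $e$ were an edge of the lid, the open set $U$ would contain $e$ and therefore $f$, contradicting $\own(f)=1$. So $e$ is an edge of $\pi$. Its left shore lies in $A$, and its right shore does not.
\end{proof}

\begin{lemma}
\label{L:exchange}
If $\prec$ seals $A$, then $\cnt\partial V=0$, and the chain $\pi-\partial V$ is non-negative and supported in $\GG$.
\end{lemma}

\begin{proof}
The set $V$ contains exactly one lift of each face. Thus, $\cnt\partial V$ is the boundary of the sum of all faces of a closed oriented surface, which is zero.

Let $e$ be an edge with a nonzero coefficient in $\partial V$. Its shores $f$ and $f'$ have different owners, say $h=\own(f)\prec\own(f')$. Then $f'\not\subset hA$, and because $hA$ is open, $e\not\subset hA$. Lemma~\ref{L:owner} implies that $e$ is an edge of $h\pi\subset\GG$ with left shore $f$. If the coefficient of $e$ in $\partial V$ is $+1$, then $f\subset V$, so $h=1$ and $e$ is an edge of $\pi$. Hence $\pi-\partial V$ has no negative coefficients.
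\end{proof}

Call a closed walk in $G$ \term{lean} if it is contractible in $S\setminus f$ for some face $f$ of $M$.

\begin{theorem}
\label{Th:lean}
For every contractible closed walk $\omega$ in $G$, there are lean closed walks $\omega_1,\dots,\omega_k$ in $G$ such that $\cnt\omega=\cnt\omega_1+\dots+\cnt\omega_k$.
\end{theorem}

\begin{proof}
Let $X$ be the lift of $M$. Any lift of $\omega$ is a sum of cycles, so it suffices to decompose $\cnt\gamma$ for each cycle $\gamma$ in $\GG$. We use induction on the number of edges of $\gamma$, breaking ties by the number of faces that $\gamma$ encloses. Let $A$ be the pocket bounded by $\gamma$, with empty lid.

If $A$ contains no lift of some face $f$, then the closure of $A$ projects into $S\setminus f$, and so the projection of $\gamma$ is lean.

Otherwise, any left order seals $A$, and Lemma~\ref{L:order} provides one. By Lemma~\ref{L:exchange}, the chain $\partial K=\gamma-\partial V$ is a circulation with $\cnt\partial K=\cnt\gamma$. Write $\partial K$ as a sum of cycles. If there are at least two, each has fewer edges than $\gamma$. If there is only one, it has as many edges as $\gamma$, and it encloses precisely the faces of $K$; there are fewer of these than faces of $A$, because $V$ contains a face. In both cases, the induction hypothesis applies to every cycle in the sum.
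\end{proof}

\section{Negative Closed Walks}
\label{S:negative}

\subsection{Weighted Grammars}

Consider a context-free grammar whose terminals have real weights, and in which every rule has at most three symbols on its right side. The \term{value} $\val(Y)\in\R\cup\{\pm\infty\}$ of a nonterminal $Y$ is the infimum of the weights of the words generated by $Y$. The following extension of Bellman--Ford is standard; see, for example, Gawlitza and Seidl \cite{GS}. We include a proof because we also need witnesses.

\begin{lemma}
\label{L:grammar}
The values of all nonterminals in a grammar with $N$ nonterminals and $R$ rules can be computed by a strongly polynomial algorithm in $O(NR)$ time. Every finite value is attained by a word whose straight-line program can be computed in polynomial time. If the weights are integers and $\val(Y)=-\infty$, then a straight-line program for a negative word generated by $Y$ can be computed in time polynomial in the bit length of the input.
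\end{lemma}

\begin{proof}
Let $v_k(Y)$ be the minimum weight of a derivation tree for $Y$ with at most $k$ nonterminals on each root-to-leaf path. We have $v_0=+\infty$, and we can compute $v_k$ from $v_{k-1}$ in $O(R)$ time. We compute $v_1,\dots,v_{N+1}$, recording an optimal rule for each finite entry. These rules form a straight-line program for each entry, and each entry is a sum of at most $3^{N+1}$ terminal weights.

If a nonterminal repeats along a root-to-leaf path, we can either delete or iterate the part of the tree between its two occurrences. If that part has negative weight, iterating it shows that the root has value $-\infty$. Otherwise, deleting it does not increase the weight. Thus, $\val(Y)$ is either $v_N(Y)$ or $-\infty$, and $Y$ generates some word if and only if $v_N(Y)<\infty$. Discard all nonterminals that generate nothing, and all rules that mention them.

Call $Z$ \emph{unstable} if $v_{N+1}(Z)<v_N(Z)$. Every unstable nonterminal has value $-\infty$, and so does every nonterminal from which an unstable one is reachable through the remaining rules. Conversely, if no unstable nonterminal is reachable from $Y$, then the iteration has reached a fixed point on the nonterminals reachable from $Y$, and so $\val(Y)=v_N(Y)$. One graph search now yields all values.

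It remains to find a negative word when an unstable nonterminal $Z_{N+1}$ is reachable from $Y$. If $k\ge2$ and $v_k(Z_k)<v_{k-1}(Z_k)$, then the optimal rule for $v_k(Z_k)$ contains a nonterminal $Z_{k-1}$ with $v_{k-1}(Z_{k-1})<v_{k-2}(Z_{k-1})$. The resulting sequence $Z_{N+1},\dots,Z_1$ has a repetition $Z_i=Z_j=Z$ with $i<j$. This gives a derivation $Z\Rightarrow^*xZy$ in which $xy$ has weight $v_j(Z)-v_i(Z)\le-1$. We also have derivations $Y\Rightarrow^*x'Zy'$ and $Z\Rightarrow^*z$, and all five words have straight-line programs of polynomial size. The word $x'x^mzy^my'$ is negative for some power of two $m$ of polynomial bit length, and we build it by repeated squaring.
\end{proof}

\subsection{Detection}

Fix a point $p_f$ in each face $f$ of $M$. The fundamental group of $S\setminus p_f$ is free, so its trivial words form a context-free language \cite{MS}. Erickson and Wang \cite{EW} use this fact in the same way for surfaces with boundary.

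\begin{lemma}
\label{L:free}
For each face $f$, we can construct in $O(g^3n^3)$ time a weighted grammar $\mathcal G_f$ with $O(g^2n^2)$ nonterminals and $O(g^3n^3)$ rules, with the following property. For each vertex $v$ of $G$, there is a nonterminal $[v,v]$ whose words correspond, with equal weights, to the closed walks based at $v$ that are contractible in $S\setminus p_f$.
\end{lemma}

\begin{proof}
Compute a tree-cotree decomposition $(T,L,C)$ of $M$ \cite{Epp}. Here $T$ is a spanning tree, $C$ is dual to a spanning tree of the dual map, $L$ consists of the other $2g$ edges, and $S\setminus(T\cup L)$ is an open disk. The punctured surface $S\setminus p_f$ deformation retracts onto $T\cup L$, so its fundamental group is the free group on $L$.

Label each edge of $T$ with the empty word and each edge of $L$ with itself. Each edge $e\in C$ splits the disk into two parts. Push $e$ across the part that does not contain $p_f$ to obtain an undirected walk in $T\cup L$, which uses each edge at most twice, and label $e$ with the word of length at most $4g$ spelled by this walk. A closed walk is contractible in $S\setminus p_f$ if and only if its label freely reduces to the empty word. Subdivide each edge of $G$ so that each piece carries at most one letter, giving the weight of the edge to its first piece and weight $0$ to the others. The subdivided graph has size $O(gn)$.

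The terminals of $\mathcal G_f$ are the edges of the subdivided graph. There is a nonterminal $[u,v]$ for each ordered pair of its vertices, with the following rules:
\begin{align*}
	[u,v]&\to e &&\text{for each unlabeled edge $e$ from $u$ to $v$;}\\
	[u,v]&\to e\,e' &&\text{for edges $e=u{\to}x$ and $e'=x{\to}v$ with inverse letters;}\\
	[u,v]&\to e\,[x,y]\,e' &&\text{for edges $e=u{\to}x$ and $e'=y{\to}v$ with inverse letters;}\\
	[u,v]&\to[u,x]\,[x,v] &&\text{for each vertex $x$.}
\end{align*}
Every word generated by $[u,v]$ is a nonempty walk from $u$ to $v$ with trivial label. Conversely, in any such walk, either the first edge is unlabeled, or its letter cancels against a later letter and the walk between them has trivial label. By induction, $[u,v]$ generates every such walk.
\end{proof}

\begin{theorem}
\label{Th:detect}
Given a directed surface graph of complexity $n$ and genus $g\ge1$ with real edge weights, we can decide whether it has a negative contractible closed walk by a strongly polynomial algorithm in $O(g^5n^6)$ time. If it does not, we obtain the minimum weight of a contractible closed walk, if there is any, in the same time. For rational weights, a straight-line program for a negative walk or a minimum-weight walk, respectively, can be computed in polynomial time.
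\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:grammar} to each of the at most $n$ grammars $\mathcal G_f$, in $O(g^5n^5)$ time each. Let $m$ be the smallest value of $[v,v]$ over all faces $f$ and all vertices $v$ of $G$. All generated closed walks are contractible in $S$, and every lean closed walk is generated by some grammar.

If $m<0$, there is a negative contractible closed walk. Otherwise, every lean closed walk has weight at least $m\ge0$. Theorem~\ref{Th:lean} then implies that every contractible closed walk has weight at least $m$. Lemma~\ref{L:grammar} supplies the witnesses.
\end{proof}

\subsection{Long Witnesses}

The compressed output in Theorem~\ref{Th:detect} cannot be replaced with an explicit walk.

\begin{theorem}
For every $k\ge1$, there is a directed surface graph of complexity $O(k)$, with weights in $\{0,-1\}$, in which negative contractible closed walks exist and all have at least $2^k$ edges.
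\end{theorem}

\begin{proof}
Take oriented polygons $F_0,\dots,F_k$, where $F_0$ and $F_k$ are quadrilaterals and the rest are octagons. Declare alternate sides of each polygon \emph{free}. For each $i\ge1$, glue two non-free sides of $F_{i-1}$ to two non-free sides of $F_i$, consistently with the orientations and using each side once. The result is a thickening of a path with doubled edges. In its universal cover, the lifted polygons are glued in the pattern of a tree.

Let $G$ consist of all sides of the polygons. Direct each free side so that its polygon is on the left, and each glued side so that the polygon with the larger index is on the left. One free side of $F_0$ has weight $-1$, and all other edges have weight $0$. We can add a collar and close the surface as in Section~\ref{S:back}, without changing which walks are contractible.

Each lift of $F_{i-1}$ is adjacent to two lifts of $F_i$, which we call its children. One lift of $F_0$ together with all its descendants has a boundary that is a circulation of weight $-1$, so there is a negative cycle in the cover.

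Conversely, every closed walk in the cover is the boundary of a finitely supported integer function $\alpha$ on the lifted polygons. The walk traverses each free side of a polygon $F$ exactly $\alpha(F)$ times, and it traverses the side between $F$ and a child $F'$ exactly $\alpha(F')-\alpha(F)\ge0$ times. If the walk is negative, then $\alpha\ge1$ on some lift of $F_0$, and therefore on $2^k$ distinct lifts of $F_k$. The walk traverses the free sides of all of them.
\end{proof}

\subsection{Minimum Mean Weight}

Call a weight vector $w$ \term{safe} if no contractible closed walk is negative. Assuming that $G$ has a contractible closed walk, let $\mu(w)$ be the infimum of $w(\omega)/|\omega|$ over all such walks $\omega$, where $|\omega|$ is the number of edges.

\begin{theorem}
\label{Th:mean}
The safe weight vectors form a rational polyhedral cone, which is the projection of a cone defined by $O(g^3n^4)$ explicit inequalities. For rational weights, $\mu(w)$ is rational and can be computed in polynomial time.
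\end{theorem}

\begin{proof}
In each grammar $\mathcal G_f$, keep only the nonterminals and rules that appear in a complete derivation from some $[v,v]$, where $v$ is a vertex of $G$. This step does not depend on $w$. Introduce a variable $x_{f,Y}$ for each remaining nonterminal $Y$. Require $x_{f,[v,v]}\ge0$ for each vertex $v$ of $G$ for which this variable exists. For each rule with left side $Y$, require $x_{f,Y}$ to be at most the sum of the terminal weights and variables on the right side.

If this system is feasible, then by induction $x_{f,Y}$ is a lower bound on the weight of every word generated by $Y$, so $w$ is safe by Theorem~\ref{Th:lean}. If $w$ is safe, every remaining nonterminal has a finite value, and these values satisfy the system. Finally, $\mu(w)$ is the largest number $t$ such that subtracting $t$ from every edge weight leaves a safe vector. Finding this number is a linear program.
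\end{proof}

\section{Shortest Homotopic Walks}
\label{S:homotopic}

Now suppose $g\ge2$, and we are given a walk with $\ell$ edges in $M$, which need not respect edge directions. We seek a homotopic walk in $G$ of minimum weight. If $s$ and $t$ are the endpoints of a lift of the input walk, we are asking for a shortest walk from $s$ to $t$ in $\GG$.

Our argument needs the homology of $S$ to have large rank. We therefore replace $S$ with a connected cyclic cover of degree $35$, whose genus is $35(g-1)+1$. This cover can be built in linear time from a tree-cotree decomposition, and it changes $g$ and $n$ by constant factors. \emph{Throughout this section, we assume $g\ge36$.}

\subsection{Irreducible Paths}

A walk $\omega$ in $\GG$ is \term{reducible} if $\cnt\omega=\cnt\omega'+\cnt\zeta$ for some walk $\omega'$ with the same endpoints and some nonzero circulation $\zeta$. Otherwise, it is \term{irreducible}. Irreducible walks have no repeated vertices, and their subwalks are irreducible. Each reduction decreases the number of edges. Thus, if $\GG$ has no negative cycles, every walk can be replaced by an irreducible path with the same endpoints and no larger weight.

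\begin{lemma}
\label{L:unsealed}
Let $A$ be a pocket bounded by $\pi\cdot\lambda$, where $\pi$ is a subarc of an irreducible path $P$. If the translates of $A$ cover the plane, then no left order seals $A$.
\end{lemma}

\begin{proof}
Suppose $\prec$ seals $A$. For any finite union $Y$ of cells, let $\chi(Y)$ be the number of vertices, minus the number of edges, plus the number of faces contained in $Y$. If $Y$ is open and connected, it deformation retracts onto the connected planar complex dual to its cells. In that case $\chi(Y)\le1$, with equality if $Y$ is a disk. Because $V$ contains exactly one cell from every orbit, we have
\[
	\chi(K)=\chi(A)-\chi(V)=1-(2-2g)\ge3.
\]
Hence $K$ has at least three components.

The lid is a compact boundary arc of the closed disk $\overline A$, and it lies in the open set $U$. It therefore has a neighborhood in $\overline A$ that lies in $U$ and has connected intersection with $A$. So all faces of $A$ that are shores of lid edges lie in one component of $K$. Let $K_0$ be a different component. We claim that
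\begin{equation}
\label{E:subcirculation}
	0\le\partial K_0\le\pi-\partial V.
\end{equation}
By Lemma~\ref{L:exchange}, it suffices to check each edge $e$ that has exactly one shore $f$ in $K_0$. Such an edge is neither in $K$ nor in the lid, which leaves two cases.
\begin{itemize}
\item Suppose $e$ is an edge of $\pi$. Then $f$ is its left shore, and neither shore lies in $V$.
\item Suppose $e\subset V$, so that $\own(e)=1$. Because $\own(f)\prec1$, we have $e\not\subset\own(f)A$. By Lemma~\ref{L:owner}, $e$ lies in $\GG$ and $f$ is its left shore. Applied to the right shore $f'$, the same lemma gives $e\subset\own(f')A$, so $\own(f')\succeq1$. Since $f'\subset A$, we conclude that $f'\subset V$.
\end{itemize}
In both cases, $e$ has coefficient $1$ in both $\partial K_0$ and $\pi-\partial V$, which proves \eqref{E:subcirculation}.

It follows that $\partial K_0$ is a nonzero circulation, and that $P-\partial V-\partial K_0$ is a non-negative chain supported in $\GG$, with the same imbalance as $P$ at every vertex. Both chains are balanced at the vertices where $X$ subdivides edges of $\GG$, so both are sums of whole edges of $\GG$. By flow decomposition, $P-\partial V-\partial K_0=P'+\zeta$, where $P'$ is a walk with the same endpoints as $P$, and $\zeta$ is a circulation. Since $\cnt\partial V=0$, we obtain $\cnt P=\cnt P'+\cnt(\zeta+\partial K_0)$, contradicting irreducibility.
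\end{proof}

\subsection{Shallow Pockets}

We measure distances in the plane using a \emph{system of quads} \cite{LR,EWh}, placed as follows. Let $(T,L,C)$ be a tree-cotree decomposition of $M$, let $D$ be a thin disk neighborhood of $T$, and let $a$ be a point in the interior of $D$. Reroute the ends of the edges in $L$ inside $D$ to obtain $2g$ simple loops that meet only at $a$. The complement of these loops is an open polygon $\Phi$. Join a point $z\in\Phi\setminus D$ to the $4g$ corners of $\Phi$ by interior-disjoint arcs, each meeting $D$ in one subarc. These arcs form a map $Q$ with two vertices of degree $4g$. Each face of $Q$ is a quadrilateral with one of the loops as a diagonal. Let $\QQ$ be the lift of $Q$ to the plane.

Identify each quadrilateral with a unit square with the $L_1$ metric, in such a way that all edges of $M$ are polygonal. Let $d(x,y)$ be the infimum of the lengths of polygonal paths from $x$ to $y$ in the plane. This metric is $\Gamma$-invariant and unrelated to the edge weights. Between vertices of $\QQ$, it agrees with graph distance, because graph distance from a fixed vertex extends bilinearly to a $1$-Lipschitz function on each square. Any polygonal lid can be made part of $X$ by refining $M$.

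Fix a lift $\hat a$ of $a$, and write $|h|=d(\hat a,h\hat a)$ for each $h\in\Gamma$. The \term{anchor} of a vertex of $\GG$ is the lift of $a$ in the same lift of $D$. Each lift of $D$ lies in the squares around one lift of $a$, and the closure of each lift of $\Phi$ lies in the squares around one lift of $z$. The following properties are now immediate.
\begin{enumerate}
\item[(Q1)] Every point of the plane is within distance $1$ of a lift of $a$.
\item[(Q2)] The elements $h$ with $|h|\le2$ generate $\Gamma$.
\item[(Q3)] Every vertex of $\GG$ is within distance $2$ of its anchor, and the anchors of adjacent vertices are within distance $2$ of each other. Every point on an edge of $\GG$ is within distance $3$ of the anchor of an endpoint of that edge.
\end{enumerate}

The next lemma exploits our freedom to choose the order after seeing the pocket.

\begin{lemma}
\label{L:shallow}
Let $A$ be a pocket bounded by $\gamma=\pi\cdot\lambda$, where $\pi$ is a subarc of an irreducible path, and $\lambda$ is a polygonal arc of length $|\lambda|$. Every point $x\in A$ satisfies $d(x,\gamma)\le|\lambda|/(4g)+4$.
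\end{lemma}

\begin{proof}
Otherwise, $A$ contains the closed ball of radius $|\lambda|/(4g)+4$ around $x$. By (Q1), the translates of $A$ cover the plane. Divide $\lambda$ into $2g$ arcs of equal length, with midpoints $y_1,\dots,y_{2g}$.

We choose elements $h_1,\dots,h_{2g}\in\Gamma$, one at a time, so that $d(h_ix,y_i)\le4$ and their classes in $H_1(S;\R)\cong\R^{2g}$ are linearly independent. By (Q1), there are elements $b$ and $b_i$ with $d(x,b\hat a)\le1$ and $d(y_i,b_i\hat a)\le1$. Every element $b_ikb^{-1}$ with $|k|\le2$ moves $x$ to within distance $1+2+1$ of $y_i$. By (Q2), the classes of these elements affinely span $H_1(S;\R)$. So one of them lies outside the span of the classes of $h_1,\dots,h_{i-1}$, and we call it $h_i$.

By linear independence, there is a homomorphism $\phi\colon\Gamma\to\R$ with $\phi(h_i)=-1$ for all $i$. Order $\Gamma$ by the value of $\phi$, breaking ties with any fixed left order. The result is a left order in which $h_i\prec1$ for all $i$. The $i$th arc of $\lambda$ lies within distance $|\lambda|/(4g)+4$ of $h_ix$, and hence in $h_iA$. Thus our order seals $A$, contradicting Lemma~\ref{L:unsealed}.
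\end{proof}

\subsection{Tracking Geodesics}

In the next two lemmas, $P$ is an irreducible path, $\sigma$ is a shortest path between two vertices of $\QQ$, parametrized by length, and $\delta(q)=d(\sigma(q),P)$. We first convert the bound on depth into a bound on distance, by a standard filling-radius argument \cite{Gro}.

\begin{lemma}
\label{L:three}
If $p<q<r$ and $\delta(p)<(q-p)/2$ and $\delta(r)<(r-q)/2$, then
\[
	\min\Bigl\{\delta(q),\ \frac{q-p}2,\ \frac{r-q}2\Bigr\}\le\frac{r-p}{32}+12.
\]
\end{lemma}

\begin{proof}
Let $\rho$ denote the minimum, and assume $\rho>0$. The open ball $B$ of radius $\rho$ around $\sigma(q)$ is disjoint from $P$. Let $\kappa$ be a simple polygonal path from $\sigma(p)$ to $P$ of length less than $(q-p)/2$; this path also misses $B$. Starting at $\sigma(q)$, follow $\sigma$ backward until it first meets $P\cup\kappa$, and then, if necessary, follow $\kappa$ until it first meets $P$. Call the resulting simple arc $\lambda_p$, and define $\lambda_r$ symmetrically.

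Except for their common endpoint $\sigma(q)$, these arcs lie in the open balls of radius $q-p$ around $\sigma(p)$ and radius $r-q$ around $\sigma(r)$, respectively. These balls are disjoint, so $\lambda=\lambda_p\cup\lambda_r$ is a simple arc. It has length at most $3(r-p)/2$, and it meets $P$ only at its endpoints. Thus $\lambda$ and a subarc of $P$ form a simple closed curve $\gamma$, which bounds a pocket $A$. Because $g\ge36$, Lemma~\ref{L:shallow} implies that every point of $\overline A$ is within distance
\[
	k=\frac{r-p}{96}+4
\]
of $\gamma$.

Divide $\gamma$ into the arcs $\gamma_1=\sigma[q-\rho,q]$ and $\gamma_2=\sigma[q,q+\rho]$ and a third arc $\gamma_3$, which misses $B$. The three closed sets $\{x\in\overline A : d(x,\gamma_i)\le k\}$ cover $\overline A$, and each contains its arc $\gamma_i$. These sets have a common point $x$. Otherwise, the normalized distances to the three sets would define a continuous map from $\overline A$ to the boundary of a triangle, with degree $\pm1$ on $\gamma$, which is impossible.

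The point $x$ is within distance $k$ of points $\sigma(q-i)$ and $\sigma(q+j)$ with $i,j\ge0$. Since $\sigma$ is a shortest path, $i+j\le2k$, and so $d(\sigma(q),x)\le\min\{i,j\}+k\le2k$. Therefore $\rho\le d(\sigma(q),\gamma_3)\le3k$.
\end{proof}

The same constant appears in the hypothesis and the conclusion of the following lemma, which allows us to apply it to subpaths without accumulating error.

\begin{lemma}
\label{L:track}
Suppose the two ends of $\sigma$ are within distance $40$ of the anchors of the two ends of $P$, respectively. Then every vertex of $\sigma$ at distance at least $200$ from both ends of $\sigma$ is within distance $40$ of the anchor of an interior vertex of $P$.
\end{lemma}

\begin{proof}
Parametrize $\sigma$ so that the given vertex is $\sigma(0)$. Let $i$ and $j$ be the smallest integers, both at least $200$, such that $\delta(-i)<i/4$ and $\delta(j)<j/4$. These integers exist, because (Q3) implies $\delta\le42$ at both ends of $\sigma$. By symmetry, assume $i\le j$.

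Suppose $j>400$, and let $q=\lfloor j/2\rfloor$. The choice of $j$ implies $\delta(q)\ge q/4$. Applying Lemma~\ref{L:three} to the triple $(-i,q,j)$ gives
\[
	\frac{j-1}8\le\frac q4\le\frac{i+j}{32}+12\le\frac j{16}+12.
\]
But then $j\le194$, a contradiction. So $i\le j\le400$.

Now apply Lemma~\ref{L:three} to $(-i,0,j)$. We obtain $\min\{\delta(0),100\}\le800/32+12=37$, so $\delta(0)\le37$. By (Q3), some vertex of $P$ has its anchor within distance $40$ of $\sigma(0)$. This vertex is not an end of $P$, because the anchors of both ends have distance at least $160$ from $\sigma(0)$.
\end{proof}

\subsection{The Algorithm}

We use the following known subroutines \cite{LR,EWh,DL}. After linear-time preprocessing, each edge of $M$ can be translated into a walk of length at most $2$ in $Q$, whose lifts join the anchors of the corresponding lifted endpoints. Given a walk in $Q$, one can compute in linear time a canonical walk that depends only on its homotopy class and is shortest in that class.

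Write $(h,v)$ for the lift of vertex $v$ with anchor $h\hat a$. Each edge $e=u{\to}v$ of $G$ has a \term{label} $\lab e\in\Gamma$ with $|\lab e|\le2$, such that its lifts lead from $(h,u)$ to $(h\lab e,v)$. The label of a walk is the product of the labels of its edges. Call $h\in\Gamma$ \term{short} if $|h|\le480$. Because $\QQ$ has degree $4g$, there are $g^{O(1)}$ short elements, and we can list them and their short products in $g^{O(1)}$ time.

Let $\mathcal G$ be the grammar whose terminals are the edges of $G$, with a nonterminal $[u,h,v]$ for all vertices $u,v$ and short elements $h$, and with the rules
\begin{align*}
	[u,\lab e,v]&\to e&&\text{for each edge $e=u{\to}v$;}\\
	[u,hh',v]&\to[u,h,x]\,[x,h',v]&&\text{whenever $h$, $h'$, and $hh'$ are short.}
\end{align*}
This grammar has $g^{O(1)}n^2$ nonterminals and $g^{O(1)}n^3$ rules. Every word generated by $[u,h,v]$ is a walk from $u$ to $v$ with label $h$.

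\begin{lemma}
\label{L:generate}
If $P$ is a nonempty irreducible path from $(k,u)$ to $(kh,v)$ and $h$ is short, then $[u,h,v]$ generates the projection of $P$.
\end{lemma}

\begin{proof}
The claim is immediate if $P$ has one edge. Otherwise, by induction, it suffices to split $P$ at an interior vertex into two paths with short labels. If $|h|\le478$, we split $P$ after its first edge. Otherwise $|h|=480$, because $\QQ$ is bipartite. Apply Lemma~\ref{L:track} to the middle vertex of a shortest path in $\QQ$ from $k\hat a$ to $kh\hat a$. We obtain an interior vertex of $P$ whose anchor is within distance $280$ of both $k\hat a$ and $kh\hat a$, and we split $P$ there.
\end{proof}

\begin{theorem}
\label{Th:homotopic}
Let $G$ be a directed surface graph of complexity $n$ and genus $g\ge2$ with real edge weights. We can decide in $g^{O(1)}n^5$ time whether $G$ has a negative contractible closed walk. If it does not, then given any walk with $\ell\ge1$ edges, we can compute the infimum of the weights of all homotopic walks in $G$ in $g^{O(1)}\ell^2n^3$ additional time. If this infimum is finite, it is attained, and we can compute a straight-line program for an optimal walk. These algorithms are strongly polynomial.
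\end{theorem}

\begin{proof}
We evaluate $\mathcal G$ in $g^{O(1)}n^5$ time using Lemma~\ref{L:grammar}. If some nonterminal $[v,1,v]$ has negative value, then $G$ has a negative contractible closed walk. Conversely, suppose $\GG$ has a negative closed walk, and let $e\cdot P$ be one with the fewest edges, where $e$ is a single edge. If $P$ were reducible, say $\cnt P=\cnt P'+\cnt\zeta$, then either $e\cdot P'$ or some cycle in $\zeta$ would be a negative closed walk with fewer edges. So $P$ is irreducible, possibly empty, and its label $\lab e^{-1}$ is short. By Lemma~\ref{L:generate}, some nonterminal $[v,1,v]$ generates the projection of $e\cdot P$.

Now assume that $\GG$ has no negative cycles. Let $s$ and $t$ be the endpoints of a lift of the input walk. We compute a shortest path $\sigma$ in $\QQ$ between their anchors; it has at most $2\ell$ edges. Call a vertex of $\GG$ \emph{near} if its anchor is within distance $40$ of a vertex of $\sigma$. We build a directed graph $H$ on the near vertices, with an edge of weight $\val([u,h,v])$ from $(k,u)$ to $(kh,v)$ whenever $h$ is short and this value is less than $+\infty$.

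The graph $H$ has $g^{O(1)}\ell n$ vertices and $g^{O(1)}\ell n^2$ edges. To construct it, we represent each anchor by a vertex of $\sigma$ and a walk of length at most $40$. Two anchors can be equal or differ by a short element only if their vertices on $\sigma$ are at most $560$ apart. Thus, all identifications and adjacencies can be found with $g^{O(1)}\ell$ homotopy tests on walks of constant length.

We claim that the distance from $s$ to $t$ is the same in $H$ as in $\GG$. Each edge of $H$ with finite weight is realized by a walk in $\GG$ of that weight, and each edge of weight $-\infty$ is realized by walks of arbitrarily low weight. So the distance in $\GG$ is at most the distance in $H$.

For the opposite inequality, it suffices to consider an irreducible path from $s$ to $t$. Cut this path at all its near vertices. The anchors of the two ends of any piece are within distance $40$ of vertices $\sigma(i)$ and $\sigma(j)$. If $|i-j|\ge400$, then Lemma~\ref{L:track}, applied to the piece and the subpath of $\sigma$ between $\sigma(i)$ and $\sigma(j)$, would give a near vertex in the interior of the piece. So $|i-j|<400$, and the label of the piece is short. By Lemma~\ref{L:generate}, $H$ has an edge with the same endpoints as the piece and no larger weight. This proves the claim.

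Finally, we delete all vertices of $H$ that lie on no walk from $s$ to $t$. If nothing remains, then $G$ has no walk in the given homotopy class. If an edge of weight $-\infty$ remains, the infimum is $-\infty$. Otherwise, the remaining graph has no negative cycles, because $\GG$ has none, and Bellman--Ford finds a shortest path from $s$ to $t$ in $g^{O(1)}\ell^2n^3$ time. Concatenating the straight-line programs for the edges of this path gives an optimal walk.
\end{proof}

\end{document}
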